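\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sig}{\varphi}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\den}{density}

\title{A Short Proof of the Hardness of Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal observes the state of nature in a Bayesian zero-sum game, and makes a public announcement intended to help one of the players. Dughmi showed that, if planted cliques are hard to recover, then the best announcement policy is hard to compute in explicit games, and hard to approximate within an additive constant in implicit games. Bhaskar, Cheng, Ko, and Swamy extended the constant gap to explicit games.

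We derive all three statements from one short reduction, with additive gap $1/20$. We associate with each graph a translation-invariant game, and give an exact formula for its optimal signaling value. Comparing this value with a threshold, once per vertex, identifies the planted clique. The proof needs no clique covers, no rounding of signaling schemes, and no reconstruction of cliques from partial overlaps. Its only outside tools are Hoeffding's inequality and linear programming.
\end{abstract}

\section{Introduction}

A principal who cannot change the rules of a game may still change its outcome, by choosing what the players learn about their payoffs. Dughmi~\cite{dughmi} asked how difficult this choice is in two-player zero-sum games, when both players hear the same signal and the principal sides with one of them. He showed that it is as hard as recovering a planted clique, even though the equilibrium following any given signal is easy to compute. This paper gives a simpler proof.

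An example shows the main obstacle to such a reduction, and the way around it. Suppose that the state $\theta$ is uniform on the cyclic group $\ZZ_N$, and that the principal would like the players to believe that $\theta$ is uniform on a small set $K$, such as a clique. Beliefs must average to the prior, so she can induce this belief with probability at most $|K|/N$. One small clique therefore has almost no effect on her objective. For this reason the reductions in \cite{dughmi,bcks} plant many cliques, enough to cover most of the states, and must then extract them from an arbitrary near-optimal signaling scheme.

Suppose, however, that every translate of $K$ serves the principal as well as $K$ does. She can then draw a uniform $a\in K$ in secret and announce $t=\theta-a$. Whatever $t$ is, the players now believe that $\theta$ is uniform on $K+t$. In a translation-invariant game, a single clique supplies an entire signaling scheme.

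\subsection*{Results and Techniques}

We prove that approximating the optimal signaling scheme within an additive $1/20$, in explicit games with payoffs in $[-1,1]$, is as hard as recovering a planted clique of any size $k=\omega(\log n)$ (Theorem~\ref{thm:main}). This implies both main theorems of \cite{dughmi} under their original assumption (Corollary~\ref{cor:dughmi}). With some absolute constant in place of $1/20$, the hardness statement is due to Bhaskar et al.~\cite{bcks}. Our contribution is the proof.

We make the game translation invariant by letting the row player shift the state by an amount of his choice. The optimal signaling value of the game built from a graph $F$ is then exactly $D(F)/3$, where $D(F)$ is a maximum of edge densities over certain patterns of logarithmic size (Section~\ref{sec:zero}). A union bound shows that $D$ is at most $0.75$ on a random graph and on all its subgraphs, whereas a well-spread clique raises it to $0.95$. To test whether a vertex lies in the planted clique, we delete all edges touching its neighbors and see which case occurs (Section~\ref{sec:planted}).

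The reduction uses a signaling scheme only through its value. It thus dispenses with three components of the original proof: the amplification from one clique to a clique cover, the algorithm that converts a scheme into clusters of vertices, and the lemma that recovers overlapping cliques from those clusters.

\subsection*{Additional Related Work}

The closest work is that of Bhaskar et al.~\cite{bcks}. Their constant-gap proof keeps the three components above. It sharpens the recovery lemma and adds a device of Feder, Nazerzadeh, and Saberi~\cite{fns} to spread out posteriors and strategies, as Hazan and Krauthgamer~\cite{hk} had done for Nash equilibria. They also prove that exact optimal signaling is NP-hard. That argument is brief, but it relies on the shallow-cut ellipsoid method with an approximate value oracle and yields only an inverse-polynomial gap. Rubinstein~\cite{rubinstein} obtains a constant additive gap under the Exponential Time Hypothesis, using the PCP theorem and birthday repetition. On the algorithmic side, Cheng et al.~\cite{mixture} give a quasipolynomial-time approximation scheme.

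Several of our ingredients come from earlier work. Shifts appear in Rubinstein's reduction~\cite{rubinstein}, where they align a random state with a satisfying assignment. There, auxiliary random bits in the state force the players to use the intended shift. We need no such enforcement, because our union bound covers all mixtures of shifts. Forcing a player to randomize by letting the opponent name a subset is Alth\"ofer's gadget~\cite{althofer}, also used in \cite{rubinstein}. Charging overrepresented probability mass to a penalty follows \cite{dughmi}. Testing a vertex by deleting its neighborhood is the search-to-decision reduction of Alon et al.~\cite[Section 4.3.3]{aakmrx}. We prove everything we use from these sources.

\section{Preliminaries}

\subsection{Games}

A \emph{Bayesian zero-sum game} consists of a finite set $\Theta$ of states, a prior $\lambda$ on $\Theta$, and for each state $\theta$ a matrix $\A^\theta$ of payments from the column player to the row player. The game is \emph{explicit} if the input lists the prior and all matrix entries. It is \emph{implicit} if the input is some other description of them. An implicit game is \emph{tractable} if its value and minimax strategies, under any given distribution on states, can be computed in polynomial time.

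\subsection{Signaling Schemes and Objectives}

A \emph{signaling scheme} $\sig$ publicly announces signal $\sigma$ with probability $\sig(\theta,\sigma)$ in state $\theta$. The signal $\sigma$ has probability $\alpha_\sigma=\sum_\theta\lambda(\theta)\sig(\theta,\sigma)$, and when $\alpha_\sigma>0$ it induces the posterior $x_\sigma(\theta)=\lambda(\theta)\sig(\theta,\sigma)/\alpha_\sigma$. The \emph{value} of the scheme is the row player's expected equilibrium payoff,
\[
u(\sig)=\sum_{\sigma:\,\alpha_\sigma>0}\alpha_\sigma\val(x_\sigma),
\qquad\text{where}\qquad
\val(x)=\max_y\min_c\ \Ex_{\theta\sim x,\ r\sim y}\big[\A^\theta(r,c)\big].
\]
Here $y$ ranges over distributions on rows, $c$ ranges over columns, and $\theta$ and $r$ are independent. We write $\OPT=\sup_\sig u(\sig)$, and call $\sig$ \emph{$\epsilon$-optimal} if $u(\sig)\ge\OPT-\epsilon$. Algorithms output a scheme as its table of probabilities. In an explicit game, $u(\sig)$ is computable from this table in polynomial time, by one linear program per signal.

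\subsection{Graphs, Patterns, and Density}

All graphs have vertex set $V=\{0,\dots,n-1\}$, and $n$ is sufficiently large throughout. Set
\[
L=\lceil 64\ln n\rceil,\qquad N=nL,
\]
and regard $V$ as a subset of $\ZZ_N$. For a graph $F$ and $a,b\in\ZZ_N$, let $A_F(a,b)$ be $1$ if $\{a,b\}$ is an edge of $F$, and $0$ otherwise. For $i\in\ZZ_L$, the \emph{class} $C_i$ consists of the $n$ elements of $\ZZ_N$ congruent to $i$ modulo $L$. Since $L$ divides $N$, every translation of $\ZZ_N$ permutes the classes.

A \emph{pattern} $P$ specifies, for each $i\in\ZZ_L$, two elements $a_i,b_i\in C_i$ and a \emph{shift} $s_i\in\ZZ_N$. Define
\[
\den_F(P)=\frac1{L^2}\sum_{i,j\in\ZZ_L}A_F(a_i+s_j,\,b_j),
\qquad
D(F)=\max_P\ \den_F(P).
\]
When all shifts are zero, $\den_F(P)$ is the usual edge density between $\{a_i\}$ and $\{b_j\}$. Deleting edges from $F$ cannot increase $D(F)$.

\subsection{Random Graphs}

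The random graph $\G(n,\frac12)$ contains each possible edge independently with probability $\frac12$. \emph{With high probability} means with probability $1-o(1)$. The following is a direct union bound over patterns, carried out in Appendix~\ref{app:prelim}.

\begin{prop}\label{prop:random}
If $H\sim\G(n,\frac12)$, then $D(H)\le 0.75$ with high probability.
\end{prop}

\section{Planting and Recovering a Clique}\label{sec:planted}

\subsection{The Planted Clique Problem}

The following problem originates with Jerrum~\cite{jerrum} and Ku\v{c}era~\cite{kucera}.

\begin{definition}[The Planted $k$-Clique Problem]
Draw $H\sim\G(n,\frac12)$ and, independently, a uniformly random $k$-element set $S\subseteq V$. Form $G$ from $H$ by adding all edges within $S$. Given $G$, the task is to output $S$.
\end{definition}

We use the hardness assumption of \cite{dughmi}.

\begin{assumption}\label{ass:pc}
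There is a function $k=k(n)$, with $k=\omega(\log^2n)$ and $k=o(\sqrt n)$, such that no randomized polynomial-time algorithm solves the planted $k$-clique problem with probability bounded below by a positive constant.
\end{assumption}

\subsection{From Density to Recovery}

For $v\in V$, let $G_v$ be obtained from $G$ by deleting every edge that has a neighbor of $v$ as an endpoint.

\begin{lemma}\label{lem:test}
Let $k=\omega(\log n)$. With high probability, $D(G_v)\le0.75$ for all $v\in S$, and $D(G_v)\ge0.95$ for all $v\in V\setminus S$.
\end{lemma}

\begin{proof}
If $v\in S$, then every edge within $S$ has a neighbor of $v$ as an endpoint. Hence $G_v$ is a subgraph of $H$, and the first claim follows from Proposition~\ref{prop:random}.

For any $v\in V$, let $S_v$ be the set of vertices in $S\setminus\{v\}$ that are not adjacent to $v$ in $H$. We show that, with high probability, every $S_v$ meets at least $0.98L$ classes. Fix $v$ and a collection of at least $L/50$ classes, and let $W$ be the set of vertices of $V\setminus\{v\}$ in these classes. Then $|W|\ge\frac{L}{50}(\frac nL-1)-1\ge n/100$. The number $Z$ of vertices in $W$ not adjacent to $v$ in $H$ is binomial with parameters $|W|$ and $\frac12$. Given $H$, the set $S$ avoids these $Z$ vertices with probability at most $(1-k/n)^Z$. Therefore
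\[
\Pr[S_v\cap W=\emptyset]\ \le\ \Ex\left[\Big(1-\frac kn\Big)^{Z}\right]
=\Big(1-\frac k{2n}\Big)^{|W|}\ \le\ e^{-k/200}=n^{-\omega(1)}.
\]
There are at most $n2^L=n^{O(1)}$ choices of $v$ and the collection, so a union bound applies.

If $v\notin S$, then $v$ has the same neighbors in $G$ as in $H$, so $S_v$ is a clique of $G_v$. Take a pattern with all shifts zero, and with $a_i=b_i\in S_v\cap C_i$ for each of the $m\ge0.98L$ classes that $S_v$ meets. Its density in $G_v$ is at least $m(m-1)/L^2$, which exceeds $0.95$ once $L\ge100$.
\end{proof}

\section{Zero-Sum Games}\label{sec:zero}

We now show that a signaling algorithm estimates $D$ accurately enough to apply Lemma~\ref{lem:test}.

\begin{theorem}\label{thm:main}
Suppose that a polynomial-time algorithm computes a $\frac1{20}$-optimal signaling scheme for every explicit Bayesian zero-sum game with payoffs in $[-1,1]$. Then for every $k=\omega(\log n)$, the planted $k$-clique problem can be solved in polynomial time with high probability. This holds even if the signaling algorithm is randomized and succeeds on each game only with constant probability.
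\end{theorem}

\begin{corollary}[{Dughmi \cite[Theorems 4.1 and 4.2]{dughmi}}]\label{cor:dughmi}
Under Assumption~\ref{ass:pc}:
\begin{enumerate}
\item[(a)] Optimal signaling schemes for explicit Bayesian zero-sum games cannot be computed in polynomial time.
\item[(b)] For some tractable family of implicit Bayesian zero-sum games with payoffs in $[-1,1]$, and for $\epsilon=\frac1{20}$, no polynomial-time algorithm computes an $\epsilon$-optimal signaling scheme.
\end{enumerate}
\end{corollary}

In our game, the row player shifts the state and tries to name a neighbor of the result. The column player places two side bets, one on the class of the state and one on the class of the named element. Each bet is fair when the class in question is uniformly distributed. Formally, a bet on $I\subseteq\ZZ_L$ pays
\[
h_I(z)=\mathbf 1[z\bmod L\in I]-\frac{|I|}{L}\qquad\text{at } z\in\ZZ_N.
\]

\begin{definition}[Shift Game]
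Given a graph $F$, the game $\Gamma(F)$ has state $\theta$ uniform on $\ZZ_N$. The row player picks $(b,s)\in\ZZ_N\times\ZZ_N$, and the column player picks two sets $I,J\subseteq\ZZ_L$. The row player receives
\[
\A^\theta\big((b,s),(I,J)\big)=\frac13\Big(A_F(\theta+s,\,b)-h_I(\theta)-h_J(b)\Big).
\]
\end{definition}

All payoffs lie in $[-1,1]$. There are $N$ states, $N^2$ rows, and $4^L=n^{O(1)}$ columns, so the game can be written out from $F$ in polynomial time. The next two lemmas say that $\OPT=D(F)/3$.

\begin{lemma}\label{lem:lower}
For every graph $F$, the game $\Gamma(F)$ has a signaling scheme of value at least $D(F)/3$.
\end{lemma}

\begin{lemma}\label{lem:upper}
For every graph $F$, every distribution $x$ on the states of $\Gamma(F)$ satisfies $\val(x)\le D(F)/3$. Hence every signaling scheme has value at most $D(F)/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
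Given $G$, run the signaling algorithm on $\Gamma(G_v)$ for each $v\in V$, and compute the value $u_v$ of the scheme it returns. By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
\[
D(G_v)-0.15\ \le\ 3u_v\ \le\ D(G_v).
\]
By Lemma~\ref{lem:test}, with high probability $3u_v\le0.75$ for all $v\in S$ and $3u_v\ge0.8$ for all $v\notin S$. Output $\{v:3u_v\le0.75\}$. If the signaling algorithm is randomized, run it $n$ times on each game and keep the best valid scheme. This adds only $ne^{-\Omega(n)}$ to the failure probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dughmi}]
Part (a) holds because an optimal scheme is $\frac1{20}$-optimal. For (b), describe $\Gamma(F)$ implicitly by the graph $F$. This family is tractable, since we can write out the matrices and solve a linear program in polynomial time. The reduction above calls the signaling algorithm only on this family, and can pass it the description $G_v$.
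\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}

Fix a pattern $(a_i,b_i,s_i)_{i\in\ZZ_L}$ of density $D(F)$. In state $\theta$, draw a uniform $i\in\ZZ_L$ and announce $t=\theta-a_i$. The map $(\theta,i)\mapsto(t,i)$ is a bijection of $\ZZ_N\times\ZZ_L$. So, conditioned on $t$, the index $i$ is still uniform and $\theta=a_i+t$.

On hearing $t$, let the row player draw an independent uniform $j\in\ZZ_L$ and play $(b_j,\,s_j-t)$. The classes of $\theta=a_i+t$ and of $b_j$ are both uniform, so $h_I(\theta)$ and $h_J(b_j)$ have mean zero for all $I$ and $J$. Against every column, his expected payoff is therefore
\[
\tfrac13\Ex_{i,j}\big[A_F(a_i+t+s_j-t,\ b_j)\big]=D(F)/3.
\]
Thus every signal induces a posterior of value at least $D(F)/3$. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

Fix $x$ and a mixed strategy $y$ of the row player. By the class of a row $(b,s)$ we mean the class of $b$. Let the column player bet on the overrepresented classes: $I$ indexes the classes with mass above $1/L$ under $x$, and $J$ those with mass above $1/L$ under $y$. Form $\hat x$ from $x$ by scaling each class in $I$ down to mass $1/L$, and form $\hat y$ from $y$ and $J$ likewise. The expected gain from each bet is exactly the mass removed:
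\[
\Ex_{\theta\sim x}[h_I(\theta)]=\sum_{i\in I}\Big(x(C_i)-\frac1L\Big)=\|x-\hat x\|_1,
\qquad
\Ex_{(b,s)\sim y}[h_J(b)]=\|y-\hat y\|_1.
\]
Let $M$ be the matrix with entries $M(\theta,(b,s))=A_F(\theta+s,b)$. These entries lie in $\{0,1\}$, so
\[
x^\intercal My=\hat x^\intercal M\hat y+(x-\hat x)^\intercal My+\hat x^\intercal M(y-\hat y)
\ \le\ \hat x^\intercal M\hat y+\|x-\hat x\|_1+\|y-\hat y\|_1.
\]
Hence the row player's expected payoff against $(I,J)$ is at most $\frac13\hat x^\intercal M\hat y$.

Both $\hat x$ and $\hat y$ give each class mass at most $1/L$. For each $i$, choose $a_i\in C_i$ maximizing the coordinate $(M\hat y)(a_i)$, and let $x^*$ put mass $1/L$ on each $a_i$. For each $j$, choose a row $(b_j,s_j)$ of class $j$ maximizing the corresponding coordinate of $M^\intercal x^*$, and let $y^*$ put mass $1/L$ on each of these rows. These choices form a pattern. Since all coordinates are nonnegative,
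\[
\hat x^\intercal M\hat y\ \le\ (x^*)^\intercal M\hat y\ \le\ (x^*)^\intercal My^*
=\frac1{L^2}\sum_{i,j}A_F(a_i+s_j,\,b_j)\ \le\ D(F).
\]
As $y$ was arbitrary, $\val(x)\le D(F)/3$. \qed

\section{Conclusion}

In the shift game, the best signaling scheme is worth exactly as much as the best single posterior, and this is why one planted clique suffices. We have not optimized the gap $1/20$ or the polynomial size of the game, and it would be interesting to find the largest gap that planted clique hardness supports. Our argument also relies on the freedom to give a player extra strategies. We do not know whether a similar symmetrization is available within prescribed classes of games, such as auctions or the network security games of \cite{dughmi}.

\appendix
\section{Omitted Preliminaries}\label{app:prelim}

We use Hoeffding's inequality~\cite{hoeffding} in the following form. If $X$ is a sum of independent random variables $X_e\in[0,c_e]$, and $\sum_ec_e^2\le B$ with $B>0$, then $\Pr[X\ge\Ex X+t]\le\exp(-2t^2/B)$ for every $t>0$.

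\begin{proof}[Proof of Proposition~\ref{prop:random}]
Fix a pattern $P$. The $L^2$ ordered pairs $(a_i+s_j,\,b_j)$ are distinct: the second coordinate determines $j$, and the first then determines $i$. So each possible edge $e$ on $V$ occurs among them $c_e\le2$ times, with $\sum_ec_e\le L^2$. The sum
\[
L^2\den_H(P)=\sum_ec_e\,\mathbf 1[e\text{ is an edge of }H]
\]
has independent terms and mean at most $L^2/2$, and $\sum_ec_e^2\le2L^2$. Hoeffding's inequality with $t=L^2/4$ gives
\[
\Pr[\den_H(P)>0.75]\ \le\ e^{-L^2/16}\ \le\ n^{-4L}.
\]
There are $(n^2N)^L=(n^3L)^L$ patterns, so $\Pr[D(H)>0.75]\le(L/n)^L=o(1)$.
\end{proof}

\end{document}
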